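# The approximability of non-preemptive speed-scaling on heterogeneous processors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well non-preemptive speed scaling can be approximated on heterogeneous processors. Each of $n$ jobs has a release date, a deadline and a work volume, and must run without interruption on one of $m$ processors. Running at speed $s$ consumes power $s^\alpha$, and the total energy is to be minimized.

When work volumes depend on the processor, the problem was known to be APX-hard, and the known approximation ratios grow with the spread of the work volumes. We show that the true threshold is $n^{(\alpha-1)/3}$. A randomized algorithm achieves this ratio up to polylogarithmic factors, and any smaller exponent is NP-hard to achieve. If release dates and deadlines also depend on the processor, the threshold is $n^{(\alpha-1)/2}$, already on two processors.

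For identical processors and arbitrary work volumes, we give a polynomial-time $(1+\varepsilon)$-approximation whenever $m\ge C\log\log n$, where $C$ depends only on $\alpha$ and $\varepsilon$.

## 1 Introduction

A processor saves energy by slowing down, as far as the deadlines of its jobs allow. Yao, Demers and Shenker [11] modelled this trade-off by charging power $s^\alpha$ for speed $s$, where $\alpha>1$ is a constant.

If jobs may be preempted, a constant-factor approximation exists even when every parameter depends on the processor [3]. Without preemption, the guarantees on heterogeneous processors depend on $r=w_{\max}/w_{\min}$, the ratio between the largest and smallest work volume. We show that this dependence cannot be removed, and we find the best exponent of $n$ that can replace it.

### Problem definition

**Problem 1.1 (Fully heterogeneous scheduling).**

*Input:* $m$ processors with exponents $1<\alpha_i\le\alpha$, and $n$ jobs. On processor $i$, job $j$ has work $w_{ij}>0$ and life interval $L_{ij}=[r_{ij},d_{ij})$.

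*Output:* For each job $j$, a processor $i(j)$ and an execution interval $I_j\subseteq L_{i(j)j}$. Intervals on the same processor must be disjoint.

*Objective:* Minimize $\sum_j w_{i(j)j}^{\alpha_{i(j)}}\big/|I_j|^{\alpha_{i(j)}-1}$.

**Problem 1.2 (Processor-dependent works).** The special case in which $L_{ij}=L_j$ for all $i$.

**Problem 1.3 (Identical processors).** The special case in which also $w_{ij}=w_j$ and $\alpha_i=\alpha$.

### Related work

On one processor, Antoniadis and Huang [1] proved strong NP-hardness and gave a constant-factor approximation. On identical processors, Bampis et al. [2] obtained a ratio depending on $m$ and $n$. Cohen-Addad, Li, Mathieu and Milis [7] obtained one depending only on $\alpha$ and $r$. Im and Shadloo [9] later gave a $(1+\varepsilon)$-approximation in quasi-polynomial time.

Cohen-Addad et al. [7] extended their algorithm to Problem 1.2, proved that problem APX-hard, and asked for its best ratio when $r$ is constant. Bampis, Letsios and Lucarelli [4] gave a $\tilde B_\alpha((1+\varepsilon)(1+r))^\alpha$-approximation for Problem 1.1, where $\tilde B_\alpha$ is the generalized Bell number. They asked for a constant-factor multiprocessor algorithm and for further inapproximability results.

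| Problem | Earlier results | This paper |
|---|---|---|
| 1.1 | $O(r^\alpha)$ [4]; APX-hard [7] | $O(n^{(\alpha-1)/2})$; $n^{(\alpha-1)/2-\varepsilon}$ is NP-hard |
| 1.2 | $O(r^\alpha)$ [4]; APX-hard [7] | $n^{(\alpha-1)/3}(\log n)^{O(\alpha)}$; $n^{(\alpha-1)/3-\varepsilon}$ is NP-hard |
| 1.3 | $1+\varepsilon$ in quasi-polynomial time [9] | $1+\varepsilon$ in polynomial time if $m\ge C\log\log n$ |

### Our results

Section 2 gives the algorithm for Problem 1.1 (Theorem 2.1). Section 3 builds on it to obtain the exponent $(\alpha-1)/3$ for Problem 1.2 (Theorem 3.1). Section 4 proves that both exponents are optimal (Theorems 4.1 and 4.2). In particular, the constant-factor algorithm asked for in [4] does not exist for heterogeneous processors unless P = NP. Section 5 treats identical processors (Theorem 5.1).

The first two algorithms round a constant level of the Sherali–Adams hierarchy [10]. Drawing a choice conditioned on the earlier choices that made it necessary is an idea also used for max-min allocation [5].

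### Preliminaries

We write $\beta=\alpha-1$ and denote the optimal energy by OPT. Shortening an execution interval by a factor $F$ multiplies its energy by at most $F^\beta$. Intervals are half-open and logarithms are in base 2. Our algorithms are randomized, run in polynomial time, and meet their guarantee with probability at least $1/2$.

The first lemma is a variant of the discretization of Huang and Ott [8].

**Lemma 1.4.** *Let $k\ge2$ be an integer. On each processor, cut every gap between consecutive endpoints of life intervals into $kn$ equal slots. Any schedule can be modified so that each execution interval is a union of slots and keeps a fraction at least $1-1/k$ of its length.*

*Proof.* Consider a gap of length $\ell$. A job that fills it keeps it. Otherwise, give $\lceil (k-1)nt/\ell\rceil$ consecutive slots to each job that runs there for time $t>0$. This uses at most $kn$ slots. Keep the order of the jobs, and place a job that crosses an end of the gap against that end. Each of these jobs is alive during the whole gap. ∎

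The second is a standard concentration bound.

**Lemma 1.5.** *Let $X_1,\dots,X_N\in[0,\theta]$ be revealed in order, and let $\bar X_t$ be the expectation of $X_t$ given the past. Then $\mathbb E\exp\big(\sum_t(X_t-2\bar X_t)/\theta\big)\le1$. Hence $\sum_tX_t\le2\sum_t\bar X_t+\theta s$ with probability at least $1-e^{-s}$.*

*Proof.* Since $e^x\le1+2x$ on $[0,1]$, the conditional expectation of $e^{X_t/\theta}$ is at most $e^{2\bar X_t/\theta}$. Multiply over $t$ and apply Markov's inequality. ∎

## 2 Fully heterogeneous processors

**Theorem 2.1.** *Problem 1.1 has an $O(n^{(\alpha-1)/2})$-approximation algorithm.*

### 2.1 Overview

Each job draws an interval from a linear program and keeps a random piece of it, shorter by a factor of about $F$. It is covered by another job's piece with probability at most $1/F$. If that happens, it draws again, conditioned on the interval that covered it. A second collision has probability $O(1/F^2)$ per job, so $F=\Theta(\sqrt n)$ suffices.

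### 2.2 Linear programming formulation

We may assume $m\le n^2$. For each job, keep the $n$ processors on which it would be cheapest when run alone. A job that uses a discarded processor can be moved to an unused one among its $n$, at no extra cost.

A *point* is a pair (processor, time). A *dyadic* interval has the form $[k2^t,(k+1)2^t)$ with $k,t\in\mathbb Z$. Apply Lemma 1.4 with $k=2$. For each job $j$, processor $i$ and union of consecutive slots in $L_{ij}$, choose a longest dyadic interval $I$ inside that union. We call the set of points $\{i\}\times I$ an *option* of $j$. Options of different jobs count as distinct.

The cost $c(\sigma)$ of an option is the energy of running its job on all of it, rounded up to a rational within a factor of 2. There are polynomially many options, and any two are nested or disjoint. Every interval contains a dyadic interval of at least a quarter of its length. So there are pairwise disjoint options, one per job, of total cost $O(\mathrm{OPT})$.

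Our program has a variable $x_S\ge0$ for each set $S$ of at most three options, with $x_\emptyset=1$. For every $S$ with $|S|\le2$, we require

$$
\begin{aligned}
\textbf{LP}(E):\qquad &\sum_{\sigma\text{ option of }j}x_{S\cup\{\sigma\}}=x_S&&\text{for every job }j,\\
&\sum_{\sigma\ni z}x_{S\cup\{\sigma\}}\le x_S&&\text{for every point }z,\\
&\sum_\sigma c(\sigma)\,x_{S\cup\{\sigma\}}\le E\,x_S.
\end{aligned}
$$

Only polynomially many of these constraints are distinct. Any choice of disjoint options, one per job, of cost at most $E$ gives a 0-1 solution. By doubling $E$ we find a solution $x$ with $E=O(\mathrm{OPT})$. We discard the options with $x_{\{\sigma\}}=0$. The first constraint gives $x_S\le x_{S'}$ whenever $S'\subseteq S$.

For $|S|\le2$ and $x_S>0$, define a measure on options by $x^S(\sigma)=x_{S\cup\{\sigma\}}/x_S$. For any measure $\mu$ on options we use the following notation:

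- $\mu_b$ is its restriction to the options of job $b$, and $|\mu|$ is its total mass.
- $\langle\mu,\varphi\rangle=\sum_\sigma\mu(\sigma)\varphi(\sigma)$.
- $\mu[z]=\langle\mu,\mathbf 1_z\rangle$, where $\mathbf 1_z$ indicates the options that contain $z$.

The *test functions* are the functions $\mathbf 1_z$, the function $c/E$, and the constant $1/n$. They take values in $[0,1]$; for $c/E$, use the last constraint with $S=\{\sigma\}$. The constraints give three properties.

**(P1)** Each $x^S_b$ is a probability distribution, and $\langle x^S,\varphi\rangle\le1$ for every test function $\varphi$.

**(P2)** If $\sigma\in S$, then $x^S$ gives no mass to options of other jobs that meet $\sigma$.

**(P3)** Let $|h|\le1$, $y=x^h$ and $y^\sigma=x^{h\cup\{\sigma\}}$. For every point $z$, job $b$ and function $\varphi\ge0$,
$$\sum_{\sigma\ni z}y(\sigma)\,\langle y^\sigma_b,\varphi\rangle\le\langle y_b,\varphi\rangle .$$

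For (P3), note that $y(\sigma)y^\sigma(\tau)=x_{h\cup\{\sigma,\tau\}}/x_h$, and apply the point constraint with $S=h\cup\{\tau\}$.

### 2.3 Scheduling algorithm

Let $F$ be a power of 2. Cut each option into $2F$ equal parts and fix $F$ of them, called its *pieces*. In this section any $F$ parts will do.

A *placement* is an option together with one of its pieces. To draw a placement from a distribution, we draw an option and then a uniformly random piece. For a placement $v$, let $z(v)$ be a fixed point of its piece.

A placement $u$ *covers* a placement $v$ of another job if the piece of $u$ contains the piece of $v$. For fixed $v$, an option $\sigma$ with a random piece covers $v$ with probability at most $\mathbf 1_{z(v)}(\sigma)/F$.

A *blocking rule* specifies the covering pairs for which we say that $u$ *blocks* $v$. A set of placements, at most one per job, is *valid* if no member blocks another. In this section all covering pairs are blocking, so valid means that the pieces are disjoint.

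We state the rounding step in the generality needed in Section 3.

**Algorithm 2.2: Round$(y,\mathcal P,R)$.** Here $y=x^h$ with $|h|\le1$, $\mathcal P$ is a valid set, and $R$ is a set of jobs.

1. Delete from $\mathcal P$ the placements of the jobs in $R$.
2. Each $a\in R$ draws a placement $u_a$ from $y_a$, with option $\sigma_a$. The caller may withdraw some of these. Add the others.
3. Simultaneously, for each job $b$ whose placement is blocked by an added $u_a$, take the first such $a$. Replace the placement of $b$ by a *backup* drawn from $y^{\sigma_a}_b$.

### 2.4 Analysis

**Lemma 2.3.** *Let $R$ be a random set, independent of the draws, that contains each job with probability at most $p$. Suppose that no placement surviving step 1 can block a placement of a job in $R$. Let $B$ be the sum over all jobs $b$ of the probability that a placement drawn from $y_b$ is blocked by a member of $\mathcal P$. Then the output of Round is invalid with probability at most*
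$$p\left(\frac{18n}{F^2}+\frac{2B}{F}\right).$$

*Proof.* By the hypotheses and step 3, every blocking pair in the output involves a backup.

Consider a larger experiment that does not depend on $R$. Every job $a$ draws $u_a$. Call the $u_a$ and the members of $\mathcal P$ *first placements*; each job has at most two. For each job $a$ and each first placement $v$ of a job $b\ne a$, draw a placement $\hat u_{a,v}$ from $y_b^{\sigma_a}$. Call it *active* if $u_a$ covers $v$. Every backup in the output is an active $\hat u_{a,v}$ with $a\in R$.

Condition on $v$, and possibly on other draws, and let $\varphi\ge0$ be determined by them. Sum over any set of jobs $a\ne b$ whose draws $u_a$ and $\hat u_{a,v}$ are independent of those conditioned on. By (P3),

$$\sum_a\mathbb E\big[\mathbf 1(\hat u_{a,v}\text{ active})\cdot\varphi(\text{option of }\hat u_{a,v})\big]\le\langle y_b,\varphi\rangle/F.\tag{1}$$

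Taking $\varphi=1$ shows that the expected number of active placements is at most $2n/F$. We now count four kinds of bad events for an active $\hat u_{a,v}$, where $v$ belongs to job $b$.

1. *It is blocked by a member of $\mathcal P$.* In (1), let $\varphi(\tau)$ be the probability that $\tau$ with a random piece is so blocked. The expected total is at most $2B/F$.

2. *It is covered by some $u_{a'}$.* Then $a'\ne b$ by definition, and $a'\ne a$ by (P2). The other $u_{a'}$ are independent of $u_a$, $v$ and $\hat u_{a,v}$. By (P1), the expected number of them that cover it is at most $1/F$. The total is at most $2n/F^2$.

3. *It covers a first placement $v'$.* By (P2), $v'\ne u_a$. Condition on $v$ and $v'$, and use (1) with $\varphi=\mathbf 1_{z(v')}/F$. This gives $y_b[z(v')]/F^2$. The sum over $v$ is at most $2/F^2$, so the total is at most $4n/F^2$.

4. *It is covered by an active $\hat u_{a',v'}$.* Put $z=z(\hat u_{a,v})$. For each of the two jobs $a'\in\{a,b\}$, condition on all first placements and on $\hat u_{a,v}$. The expected number of such $v'$ is at most $2y^{\sigma_{a'}}[z]/F\le2/F$. For the other $a'$, condition on $u_a$, $v$, $\hat u_{a,v}$ and $v'$, and use (1) with $\varphi=\mathbf 1_z/F$. The sum over $v'$ is at most $2/F^2$. The total is at most $(2n/F)(6/F)$.

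The expected number of bad events is therefore at most $18n/F^2+2B/F$. If the output is invalid, a bad event occurs for some $\hat u_{a,v}$ with $a\in R$. Since $R$ is independent of the experiment, this restriction multiplies the expectation by at most $p$. ∎

*Proof of Theorem 2.1.* Choose $F$ with $9\sqrt n\le F<18\sqrt n$, and run Round with $y=x^\emptyset$, $\mathcal P=\emptyset$ and $R$ the set of all jobs. By Lemma 2.3, the pieces are disjoint with probability at least $3/4$. By (P1) and (1), the options used have expected cost at most $E+E/F\le 2E$. So they cost at most $8E$ with probability at least $3/4$. If both events hold, run each job on its piece. The energy is at most $(2F)^\beta\cdot8E=O(n^{\beta/2})\,\mathrm{OPT}$. ∎

## 3 Processor-dependent works

**Theorem 3.1.** *Problem 1.2 has an $n^{(\alpha-1)/3}(\log n)^{O(\alpha)}$-approximation algorithm.*

### 3.1 Overview

With $F\approx n^{1/3}$, Round leaves about $n/F^2\approx F$ collisions. We therefore insert the options one at a time, shortest first, and expect that about $F$ of them cannot be inserted by moving only the jobs they block.

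Each such option takes over a random piece of time, called a *zone*. All jobs placed during the zone, on any processor, draw again conditioned on that option. A given job is affected with probability at most $1/F$. Lemma 2.3 then bounds the failure probability by about $n/F^3$.

Common life intervals keep these repairs local in time. A job has to move only if its whole life interval lies inside another job's piece, and then all its alternatives lie in that same stretch of time.

### 3.2 Scheduling algorithm

We use the solution $x$ of Section 2.2. Let $T=\lceil10\log n\rceil$, and let $F$ be the least power of 2 above $n^{1/3}\log^\kappa n$, for a large constant $\kappa$. The notation $\tilde O$ hides powers of $\log n$ whose exponents do not depend on $\kappa$. We assume that $n$ is large, since Theorem 2.1 covers bounded $n$.

We make two choices that Section 2 left open.

- **Pieces.** Each piece of an option contains, in time, at most $n/F$ life intervals. This is possible because fewer than $F$ of the $2F$ disjoint parts contain more.
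- **Blocking.** A placement $u$ blocks a placement of another job $b$ if they are on the same processor and the piece of $u$ contains $L_b$ in time.

**Algorithm 3.2.** A failed attempt is always undone.

1. Each job $j$ draws an *initial* option from $x^\emptyset_j$. Put these options in a queue, each with *history* $h=\emptyset$. Set $\mathcal P=\emptyset$.

2. While the queue is not empty, remove a shortest option $\sigma$, and let $h$ be its history.

   **(a) Local attempts.** Try the following up to $T$ times, stopping at the first success.
   - Draw a piece $Q$ of $\sigma$.
   - Fail if $Q$ contains a zone in time, or if $(\sigma,Q)$ blocks a placement whose option is not initial.
   - Otherwise add $(\sigma,Q)$. Replace the placement of each job $b$ that it blocks by a backup drawn from $x_b^{h\cup\{\sigma\}}$.
   - Succeed if the result is valid.

   **(b) Global attempts.** If all local attempts fail, try the following up to $T$ times, stopping at the first success.
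   - Draw a piece $Q$ of $\sigma$. Let $R$ be the set of jobs whose pieces in $\mathcal P$, on any processor, lie within $Q$ in time.
   - Run Round$(x^{\{\sigma\}},\mathcal P,R)$, withdrawing the options longer than $\sigma$. Add $(\sigma,Q)$.
   - Succeed if the result is valid. In that case, put the withdrawn options in the queue with history $\{\sigma\}$, and declare the time interval of $Q$ a *zone*.

   **(c)** Abort if all global attempts fail, or if the number of zones reaches $F/8$.

3. Convert $\mathcal P$ into a schedule using Lemma 3.3.

The algorithm makes at most $TF$ global attempts and removes at most $nF$ options from the queue. Between iterations, every job has either one placement or one option in the queue.

The lengths of the removed options never decrease. A backup lies within the time of the piece that caused it. Hence no placed option is longer than the current $\sigma$. Since all the intervals are dyadic, we obtain:

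**(M)** If $Q$ is a piece of the current option, then any zone or piece of $\mathcal P$ that meets $Q$ in time is contained in $Q$ in time.

### 3.3 Analysis

Pieces in a valid set may overlap. We first show how to remove the overlaps.

**Lemma 3.3.** *Suppose that $\mathcal P$ is valid, places every job, and has at most $\Lambda$ pieces through any point. Then we can schedule every job on the processor of its piece, for $1/(2\Lambda)$ times the length of that piece.*

*Proof.* Let $H$ be a maximal piece. Every job whose piece lies in $H$ has a life interval that extends beyond an end of $H$. For the job of $H$ this holds because its option is longer than $H$, and for the others it follows from validity.

Take the jobs whose life intervals extend beyond the left end. Sort them by the distances $e_1\le e_2\le\cdots$ from that end to the right ends of their pieces. The first $k$ pieces have total length at most $\Lambda e_k$. Run these jobs consecutively from the left end of $H$, with the stated lengths. The $k$th finishes within distance $e_k/2$, so it stays in its life interval and in the left half of $H$. Treat the remaining jobs symmetrically in the right half. ∎

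Next we bound the total effect of all draws, including those made in failed attempts. "With high probability" means with probability at least $1-n^{-K}$, for any desired constant $K$. For the analysis, imagine that in a global attempt *every* job draws an option before $Q$ is chosen, and that the draws outside $R$ are ignored.

An option is *leading* if it was drawn in step 1, or by a job of $R$ in step 2 of Round. Its history $h$ is the set on which its draw was conditioned. A job $b$, other than the job of $\sigma$, is *exposed* to a leading option $\sigma$ if $\sigma$ contains one of the following:

- the initial option of $b$;
- when $\sigma$ was drawn in a global attempt, the option of $b$ in $\mathcal P$ at that moment, or the option that $b$ drew in that attempt.

Only exposed jobs can be sent to a backup by $\sigma$. Define
$$\nu_\sigma=\sum_{b\text{ exposed to }\sigma}x_b^{h\cup\{\sigma\}}.$$

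**Lemma 3.4.** *With high probability, at most $\tilde O(n/F)$ backups are drawn, and for every test function $\varphi$,*
$$\sum_{\sigma\text{ leading}}\big(\varphi(\sigma)+\langle\nu_\sigma,\varphi\rangle\big)=\tilde O(1),\qquad\sum_{\tau\text{ option of a backup}}\varphi(\tau)=\tilde O(1).$$

*Proof.* There are polynomially many test functions, so we may fix $\varphi$.

*One batch of draws.* Consider step 1 or a single global attempt, in which every job $a$ draws $\sigma_a$ from $y_a$. We claim that with high probability
$$\sum_a\big(\varphi(\sigma_a)+\langle\nu_{\sigma_a},\varphi\rangle\big)\le L,\qquad\text{where }L=O(\log n).\tag{2}$$

For $\sum_a\varphi(\sigma_a)$ this follows from (P1) and Lemma 1.5. Now let $\tau_b$ be fixed options, at most one per job. The quantities
$$Y_a=\sum_{b\ne a}\mathbf 1(\tau_b\subseteq\sigma_a)\,\langle y_b^{\sigma_a},\varphi\rangle$$
are independent and lie in $[0,1]$. By (P3), their total mean is at most $\langle y,\varphi\rangle\le1$. Lemma 1.5 therefore handles exposure through options drawn before the batch.

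For exposure within the batch, let $W=\sum_aY_a$ with $\tau_b=\sigma_b$. Choose a uniformly random set $A$ of jobs, and let $W_A$ be the part of this double sum with $a\in A$ and $b\notin A$. Then $W=4\,\mathbb E_AW_A$. Given $A$ and the draws outside $A$, the preceding argument gives $\mathbb E\,e^{W_A}\le e^2$. By Jensen's inequality, $\mathbb E\,e^{W/4}\le e^2$. This proves (2).

*All batches.* A global attempt contributes only the terms of (2) with $a\in R$. Given the drawn options, each job lies in $R$ with probability at most $1/F$. Count the contribution as zero if (2) fails. It then lies in $[0,L]$ and has conditional mean at most $L/F$. There are at most $TF$ attempts, so Lemma 1.5 gives the bound for leading options.

*Backups.* At most $2T$ pieces are drawn for each leading option $\sigma$. For each such draw, let $X$ be the sum of $\langle x_b^{h\cup\{\sigma\}},\varphi\rangle$ over the exposed jobs $b$ whose life interval lies in the piece. Then $X\in[0,1]$, and its conditional mean is at most $\langle\nu_\sigma,\varphi\rangle/F$. Hence $\sum X=\tilde O(1)$. This sum bounds the sum of the conditional means of $\varphi(\tau)$ over all backups, so Lemma 1.5 gives the bound for backups.

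Finally, for $\varphi=1/n$ the choice of pieces gives $X\le1/F$. Using $\theta=1/F$ we get $\sum X=\tilde O(1/F)$. The number of backups is at most $n\sum X$. ∎

For a measure $\mu$ and a piece $Q$, let $\mu^\downarrow(Q)$ be the mass of the options on the processor of $Q$ whose job has its life interval inside $Q$. For $|h|\le1$ and $x_{h\cup\{\sigma\}}>0$, put
$$\mu_{h,\sigma}=\sum_b x_b^{h\cup\{\sigma\}},\qquad N_\sigma=|\mu_{h,\sigma}|,$$
where $b$ ranges over the other jobs whose initial option lies in $\sigma$. These measures are fixed by step 1. For a leading option $\sigma$ with history $h$, we have $\mu_{h,\sigma}\le\nu_\sigma$.

**Lemma 3.5.** *With high probability, the following hold for all $h$ and $\sigma$, where the sums range over all pieces ever drawn:*
$$\sum_Q\big(x^{\{\sigma\}}\big)^\downarrow(Q)=\tilde O(n/F),\qquad\sum_Q\min\big(1,\mu_{h,\sigma}^\downarrow(Q)\big)=\tilde O(N_\sigma/F+1).$$

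*Proof.* Let $\mu$ be one of these polynomially many measures. When a piece $Q$ is drawn from an option $\tau$, the conditional mean of $\mu^\downarrow(Q)$ is at most $1/F$ times the $\mu$-mass of the options inside $\tau$. By Lemma 3.4, every point lies in $\tilde O(1)$ of these options $\tau$, counted once per draw. So the conditional means sum to $\tilde O(|\mu|/F)$.

For the first bound, apply Lemma 1.5 with $\theta=n/F$. This is allowed because $Q$ contains at most $n/F$ life intervals and each job has mass 1. For the second bound, use $\theta=1$. ∎

Call a moment of the run *regular* if the bounds of Lemmas 3.4 and 3.5 hold for the draws made so far. With high probability, every moment is regular.

**Lemma 3.6.** *One can assign a number $f(\sigma)\ge0$ to each option as it leaves the queue, so that the following hold. If that moment is regular, each local attempt for $\sigma$ fails with probability at most $1/4+f(\sigma)$. If all moments are regular, then $\sum_\sigma f(\sigma)=\tilde O(n/F^2)$.*

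*Proof.* Write $\mu=\mu_{h,\sigma}$, and let $Z_\sigma$ be the number of backups in $\mathcal P$ whose options lie in $\sigma$.

The new placement $(\sigma,Q)$ cannot be blocked, since no piece is as long as $\sigma$. By (P2), it is in no blocking pair with a new backup. Five causes of failure remain.

1. *$Q$ contains a zone.* There are fewer than $F/8$ zones, so this has probability at most $1/8$.

2. *$Q$ contains no zone, but blocks a placement that is not initial.* A job that was in $R$ in a successful global attempt has a life interval meeting a zone. By (M), that life interval cannot lie in $Q$. So the blocked placement is a backup, and the probability is at most $Z_\sigma/F$.

3. *A new backup is blocked by a member of $\mathcal P$, with piece $Q'$.* The life interval of the moved job lies in both $Q$ and $Q'$. By (M), at most one choice of $Q$ allows this for a given $Q'$. For that choice, the probability is at most $\min(1,\mu^\downarrow(Q'))$. By Lemma 3.5, the total is $\tilde O(N_\sigma/F^2+1/F)$.

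4. *A new backup blocks some $v\in\mathcal P$.* Each job is moved with probability at most $1/F$. The piece of its backup is then random among $F$. The probability is at most $\sum_{v\in\mathcal P}\mu[z(v)]/F^2$.

5. *One new backup blocks another.* At most $N_\sigma/F$ jobs are moved in expectation. By (P1), each new backup is covered by another with probability at most $1/F$. The total is at most $N_\sigma/F^2$.

For large $n$, the term $\tilde O(1/F)$ is at most $1/8$. We may therefore take
$$f(\sigma)=\frac{Z_\sigma}{F}+\tilde O\!\left(\frac{N_\sigma}{F^2}\right)+\frac1{F^2}\sum_{v\in\mathcal P}\mu_{h,\sigma}[z(v)].$$

To sum this over $\sigma$, we use Lemma 3.4. Each point lies in $\tilde O(1)$ leading options, so $\sum Z_\sigma=\tilde O(n/F)$ and $\sum N_\sigma=\tilde O(n)$. The test function $1/n$ shows that only $\tilde O(n)$ placements ever enter $\mathcal P$. Each such $v$ satisfies $\sum_\sigma\mu_{h,\sigma}[z(v)]\le\sum_\sigma\nu_\sigma[z(v)]=\tilde O(1)$. Hence $\sum f(\sigma)=\tilde O(n/F^2)$. ∎

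**Lemma 3.7.** *A global attempt made at a regular moment fails with probability $\tilde O(n/F^3)$.*

*Proof.* We check the hypotheses of Lemma 2.3. Each job lies in $R$ with probability at most $1/F$, independently of the draws in Round. By (M), the pieces that survive the deletion are disjoint from $Q$ in time. The life interval of a job in $R$ meets $Q$, so none of these pieces can block it.

Lemma 3.5 gives $B=\tilde O(n/F)$. With $p=1/F$, the output of Round is thus invalid with probability $\tilde O(n/F^3)$.

Adding $(\sigma,Q)$ preserves validity. The surviving pieces avoid $Q$ in time, and all newly drawn options avoid $\sigma$ by (P2). ∎

*Proof of Theorem 3.1.* Choose $\kappa$ so large that the bound of Lemma 3.7 is at most $1/2$, and the bound on $\sum f(\sigma)$ is less than $F/32$. This is possible because $F^3\ge n\log^{3\kappa}n$.

Failed attempts do not change $\mathcal P$. So $T$ attempts that each succeed with probability at least $1/2$ all fail with probability at most $n^{-10}$. By a union bound, the following hold with probability $1-o(1)$:

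- every moment is regular;
- every option with $f(\sigma)\le1/4$ is inserted by a local attempt;
- every series of global attempts succeeds.

The number of zones is then at most $4\sum f(\sigma)<F/8$, so the algorithm does not abort. It ends with a valid set that places every job.

By Lemma 3.4, the options of this set cost $\tilde O(E)$, and each point lies in at most $\Lambda=\tilde O(1)$ of them. Lemma 3.3 runs each job for a fraction $1/(4F\Lambda)$ of the length of its option. The energy is at most
$$(4F\Lambda)^\beta\,\tilde O(E)=n^{\beta/3}(\log n)^{O(\alpha)}\,\mathrm{OPT}.\qquad∎$$

## 4 Hardness of approximation

We now show that neither exponent can be lowered. Both reductions use $\alpha_i=\alpha$ for all $i$. They also exclude randomized algorithms unless NP ⊆ BPP.

**Theorem 4.1.** *For every $\varepsilon>0$, it is NP-hard to approximate Problem 1.1 within $n^{(\alpha-1)/2-\varepsilon}$. This holds even with two processors and works that do not depend on the processor.*

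*Proof.* We reduce from 3-SAT. Processor 1 has one unit-length *cell* for each literal, and the two cells of a variable are adjacent. Processor 2 has one cell for each occurrence of a literal, and the three cells of a clause are adjacent. Let $N$ be the total number of cells, and cut each cell into $K$ equal slots. There are three kinds of jobs.

- Each *variable job* has work 1. Its life interval on processor 1 consists of its two cells. On processor 2 it is an arbitrary interval of length $1/K$.
- Each *clause job* has work 1. Its life interval on processor 2 consists of its three cells. On processor 1 it is an arbitrary interval of length $1/K$.
- For each occurrence of a literal $\ell$, each slot $s$ in the cell of $\neg\ell$, and each slot $t$ in the cell of the occurrence, there is a *check job* of work $1/(NK^2)$. Its life interval is $s$ on processor 1 and $t$ on processor 2.

Thus $n\le2NK^2$.

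Suppose the formula is satisfiable. Run each variable job on the cell of its true literal, and each clause job on the cell of a true occurrence. For an occurrence of $\ell$, the cell of $\neg\ell$ is free if $\ell$ is true, and the cell of the occurrence is free otherwise. Put its check jobs in the free cell. A slot receives at most $NK$ check jobs, so speed 1 suffices everywhere. The energy is at most $N$.

Conversely, suppose a schedule has energy less than $(K/2)^\beta$. Every variable job and clause job then runs for more than $2/K$. It therefore fills some slot of its own cells, and we choose one such slot for each job. For each variable, make true the literal whose cell contains the chosen slot.

Suppose the chosen slot $t$ of a clause belongs to a false literal $\ell$. Then a slot $s$ of $\neg\ell$ is filled as well, and the corresponding check job cannot run. So the assignment satisfies every clause.

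The gap is $(K/2)^\beta/N$. With $K=N^q$ for a large constant $q$, it exceeds $n^{\beta/2-\varepsilon}$ for large $N$. ∎

**Theorem 4.2.** *For every $\varepsilon>0$, it is NP-hard to approximate Problem 1.2 within $n^{(\alpha-1)/3-\varepsilon}$.*

The reduction uses the following result.

**Theorem 4.3 (Zuckerman [12]).** *For every $\delta>0$, it is NP-hard to approximate the chromatic number of an $N$-vertex graph within $N^{1-\delta}$.*

*Proof of Theorem 4.2.* Let $G$ have $N\ge2$ vertices and chromatic number $\chi$. Create one processor per vertex, and cut $[0,1)$ into $N$ equal slots.

- Each vertex $v$ has a job with life interval $[0,1)$ and work 1 on processor $v$.
- Each pair of an edge and a slot has a job whose life interval is that slot. Its work is $N^{-2}$ on the two endpoints of the edge.
- All other works are $N^3$.

Then $n\le N^3$.

Given an optimal coloring, assign $\lfloor N/\chi\rfloor\ge N/(2\chi)$ consecutive slots to each color. Run each vertex job during the slots of its color. In every slot, each edge has a free endpoint, where its job can run. Speed 1 suffices for these edge jobs. Hence
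$$\mathrm{OPT}\le N(2\chi)^\beta+N\le2N(2\chi)^\beta.$$

Suppose there is an algorithm with ratio $n^{\beta/3-\varepsilon}$, where we may assume $\varepsilon<\beta/3$. It returns a schedule of energy
$$E'\le2N(2\chi)^\beta N^{\beta-3\varepsilon}<N^{3\alpha}.$$
So no job uses work $N^3$. At least $N/2$ vertex jobs have energy at most $2E'/N$. Each of them runs for time at least
$$\ell=\left(\frac{N}{2E'}\right)^{1/\beta}=\Omega\!\left(\frac1{\chi N^{1-\delta}}\right),\qquad\text{where }\delta=3\varepsilon/\beta .$$

If $\ell\ge4/N$, each of these jobs fills at least $\ell N/2$ slots. Some slot is then filled by at least $\ell N/4$ vertex jobs. Their vertices form an independent set, since the job of an edge between two of them could not run in that slot. If $\ell<4/N$, a single vertex is an independent set of size at least $\ell N/4$.

Remove this set and repeat on the remaining graph. Each step removes a fraction $\Omega(1/(\chi N^{1-\delta}))$ of the remaining vertices. This colors $G$ with $O(\chi N^{1-\delta}\log N)$ colors, which by Theorem 4.3 implies P = NP. ∎

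*Remark.* These instances have $m=N$ and $r\le N^5$. The same proof therefore excludes the ratios $m^{\alpha-1-\varepsilon}$ and $r^{(\alpha-1)/5-\varepsilon}$. A polynomial dependence on $r$, as in [4, 7], is thus unavoidable on heterogeneous processors.

## 5 Identical processors

**Theorem 5.1.** *For all $\alpha>1$ and $\varepsilon>0$ there is a constant $C$ such that Problem 1.3, restricted to $n\ge4$ and $m\ge C\log\log n$, has a $(1+\varepsilon)$-approximation algorithm.*

### 5.1 Overview

We round the time-indexed linear program independently and reject the jobs that land on crowded times. The test at left endpoints is the familiar one from resource allocation [6]. Rejected jobs try again on small groups of reserved processors, with shorter and shorter intervals. Their probability of rejection falls doubly exponentially, faster than their energy grows. So $O(\log\log n)$ groups suffice.

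### 5.2 Scheduling algorithm

We may assume $m<n$, since otherwise every job gets its own processor. Choose $\delta\in(0,1)$ with $(1+\delta)^2(1+3\delta)\le1+\varepsilon$, and put
$$\gamma=\delta/2^\beta,\qquad g=\lceil4\beta\rceil+2,\qquad t^*=\lceil\log\log n\rceil,\qquad F_t=m^{2^t}.$$
For large $C$ we have
$$gt^*\le\gamma m/4,\qquad m^{2\beta}e^{-\gamma^2m/48}\le\delta,\qquad m\ge8,\qquad m^{-2}\le\delta/4.$$

Use the slots of Lemma 1.4, with $k$ so large that $(1-1/k)^{-\beta}\le1+\delta$. Create a variable $x_{j,I}\ge0$ for each union $I\subseteq L_j$ of consecutive slots, and solve
$$\min\sum_{j,I}x_{j,I}\frac{w_j^\alpha}{|I|^\beta}\quad\text{subject to}\quad\sum_Ix_{j,I}=1\ \ \forall j,\qquad\sum_{j}\sum_{I\ni z}x_{j,I}\le m\ \ \text{for all times }z.$$
Its value $V$ is at most $(1+\delta)\,\mathrm{OPT}$.

**Algorithm 5.2.** In each round $t=0,\dots,t^*$, every job $j$ independently draws a fresh interval $I$ with probability $x_{j,I}$.

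1. In round 0, with probability $\gamma$ the job replaces its interval by a random half. It is *accepted* if its left endpoint lies in fewer than $m-gt^*$ of the other intervals of this round.
2. In round $t\ge1$, the job replaces its interval by a random one of $F_t$ equal parts. It is accepted if its left endpoint lies in fewer than $g$ of the other intervals of this round.
3. Each job uses its interval from the first round in which it is accepted.

### 5.3 Analysis

*Proof of Theorem 5.1.* Among the accepted intervals of one round that contain a given time, consider one that starts last. Its left endpoint lies in all the others. So there are at most $m-gt^*$ of them in round 0, and at most $g$ in each later round. At most $m$ chosen intervals therefore overlap at any time, and they can be assigned greedily to $m$ processors.

Let $q_t$ be the largest probability with which a job is rejected in round $t$. In round 0, the number of other intervals through a given time has mean at most $(1-\gamma/2)m$. Rejection requires at least $(1-\gamma/4)m$ of them. Bernstein's inequality gives $q_0\le e^{-\gamma^2m/48}$.

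In round $t\ge1$, the mean is at most $m/F_t\le F_t^{-1/2}$. A union bound over sets of $g$ jobs gives
$$q_t\le F_t^{-g/2}\le F_t^{-2\beta-1}.$$

The rounds are independent, and $F_{t+1}=F_t^2$. So the expected energy of the accepted jobs is at most
$$V\Big(1+\gamma2^\beta+m^{2\beta}q_0+\sum_{t\ge1}F_t^{2\beta}q_t\Big)\le V\Big(1+2\delta+\sum_{t\ge1}\frac1{F_t}\Big)\le(1+3\delta)V.$$

Since $F_{t^*}\ge n^{\log m}\ge n^3$, the probability that some job is never accepted is at most $n^{-2}\le\delta/4$. By Markov's inequality, the energy is at most $(1+\delta)(1+3\delta)V$ with probability at least $\delta/2$. One run therefore yields a complete schedule of energy at most $(1+\varepsilon)\,\mathrm{OPT}$ with probability at least $\delta/4$. We make $O(1/\delta)$ runs and keep the best. ∎

## 6 Open problems

- Theorem 5.1 does not cover $m=o(\log\log n)$. Is there a polynomial-time approximation scheme for every number of identical processors?
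- We determined the exponents in terms of $n$, but not in terms of $r$. For Problem 1.2 the best exponent of $r$ lies between $(\alpha-1)/5$ and $\alpha$. The question of [7] about the best ratio for constant $r$ also remains open.
- The reduction for Problem 1.2 uses many processors. What is the best ratio for that problem as a function of $m$?
- Can Algorithm 3.2 be derandomized, and can its logarithmic factors be removed?
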